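\documentclass[reqno,11pt]{article}
\usepackage[hmargin=3cm,vmargin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb R}
\newcommand{\grad}{\nabla}
\newcommand{\ir}{\mathrm{i}}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Payne's inequality for odd buckling indices\\ via Kramers degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Payne conjectured in 1955 that the $k$-th buckling eigenvalue of a planar domain is never below its $(k+1)$-st Dirichlet eigenvalue, and Levitin and Polterovich recently proved this for odd $k$. We give a simpler proof of their theorem, by expanding one square and observing that the resulting form has even multiplicities.
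\end{abstract}

\section{Introduction and main results}

Let $\Om\subset\R^2$ be a bounded open set, with no condition on its boundary. We compare the eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$ of the Dirichlet problem
\[
-\Delta\varphi=\lambda\varphi,\qquad \varphi\in H_0^1(\Om),
\]
with the eigenvalues $0<\Lambda_1\leq\Lambda_2\leq\cdots$ of the buckling problem
\[
\Delta^2u=-\Lambda\Delta u,\qquad u\in H_0^2(\Om),
\]
both listed with multiplicity. Writing $\|\cdot\|$ for the norm of $L^2(\Om)$, we have
\begin{equation}\label{eq:minmax}
\lambda_k=\min_{\substack{L\subset H_0^1(\Om)\\ \dim L=k}}\ \max_{0\neq\varphi\in L}
\frac{\|\grad\varphi\|^2}{\|\varphi\|^2},
\qquad
\Lambda_k=\min_{\substack{L\subset H_0^2(\Om)\\ \dim L=k}}\ \max_{0\neq u\in L}
\frac{\|\Delta u\|^2}{\|\grad u\|^2}.
\end{equation}
Both problems have real coefficients, so real and complex scalars give the same eigenvalues. We use complex ones throughout.

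\emph{Payne's conjecture} \cite{Payne} asserts that
\begin{equation}\label{eq:payne}
\lambda_{k+1}\leq\Lambda_k,\qquad k\geq1.
\end{equation}
The case $k=1$ is due to Payne, with a correction by Friedlander \cite{Friedlander}, who also found planar domains with $\lambda_3>\Lambda_1$. For the unshifted inequality $\lambda_k<\Lambda_k$, see Kelliher \cite{Kelliher}. The analogue of \eqref{eq:payne} is false at even indices on an interval \cite{BLPS}, and Buoso and Lotoreichik \cite{BL} have given counterexamples on cylinders and hemispheres. In the plane, the even indices are, as far as we know, still open. The odd ones were settled by Levitin and Polterovich, and our purpose is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1]{LP}}]\label{thm:main}
For every bounded open set $\Om\subset\R^2$ and every $m\geq1$,
\begin{equation}\label{eq:main}
\lambda_{2m}(\Om)\leq\Lambda_{2m-1}(\Om).
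\end{equation}
\end{theorem}

The proof in \cite{LP}, which is the only earlier one known to us, constructs an extra trial function. Let $E_k$ be spanned by the first $k$ buckling eigenfunctions, let $T=\partial_1+\ir\partial_2$, and let $t>\Lambda_k$. Two separate estimates show that the form $\|\grad f\|^2-t\|f\|^2$ is negative on $E_k$ and on $TE_k$. The main task is then to control the cross terms between these spaces. This is done by passing to a bilinear companion of the form, finding a null vector $v$ of a skew-symmetric matrix of odd order, and adjoining $Tv$ to $E_k$. Finally, $t$ is sent to $\Lambda_k$.

Our argument has no extra trial function to find, and hence no cross terms to control. It also needs no estimate on $E_k$ beyond the definition of $\Lambda_k$, and no limit. Instead, we add to the shifted Dirichlet form of a function $g$ a penalty measuring how far $g$ is from the range of $T$:
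\[
\|Tf-\kappa g\|^2+\|\grad g\|^2-\kappa^2\|g\|^2,\qquad \kappa^2=\Lambda_k.
\]
Where the penalty vanishes, this is the buckling form, and if the penalty is dropped, it is the Dirichlet form. So the number $n$ of its nonpositive eigenvalues satisfies $n\geq k$ and $\lambda_n\leq\Lambda_k$. Expanding the square reveals a symmetry between $f$ and $g$ which forces $n$ to be even, and this is the whole proof. It also yields a slightly stronger statement: between the Dirichlet and buckling spectra lies a third one, in which every eigenvalue is doubled; see Proposition~\ref{prop:between}.

The use of $T$, and the insight that its skew-symmetry is responsible for the parity, are due to \cite{LP}. The symmetry argument is the classical one of Kramers and Wigner \cite{Kramers,Wigner}. What we believe to be new is the penalised form as a link between the two spectra. Comparison through an auxiliary vector-valued problem also underlies Rohleder's work \cite{Rohleder} on Neumann and Dirichlet eigenvalues; see also \cite{TZ}.

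\section{Proof of the main theorem}

\subsection{The counting argument}\label{subsec:proof}

Set $T:=\partial_1+\ir\partial_2$ and $\Tb:=\partial_1-\ir\partial_2$, so that $T\Tb=\Tb T=\Delta$. The only analysis we need is the following standard integration by parts, cf.\ \cite[Lemma 2]{LP}.

\begin{lemma}\label{lem:parts}
If $f,g\in H_0^1(\Om)$ and $u\in H_0^2(\Om)$, then $Tu\in H_0^1(\Om)$ and
\begin{equation}\label{eq:parts}
\int_\Om g\,Tf=-\int_\Om f\,Tg,
\qquad
\|Tf\|=\|\grad f\|,
\qquad
\|\grad Tu\|=\|\Delta u\|.
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $f,g,u\in C_c^\infty(\Om)$, and then the first identity is clear. With $g=\Tb\,\bar f$ it gives $\|Tf\|^2=-\int_\Om f\Delta\bar f=\|\grad f\|^2$. Replacing $f$ by $\bar f$, we get $\|\Tb f\|=\|\grad f\|$, and $f=Tu$ gives the third identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=2m-1$ and $\kappa=\sqrt{\Lambda_k}$. On $H_0^1(\Om)\times H_0^1(\Om)$, consider the Hermitian form
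\begin{align}
Q_\kappa[f,g]&:=\|Tf-\kappa g\|^2+\|\grad g\|^2-\kappa^2\|g\|^2\label{eq:Q1}\\
&\phantom{:}=\|\grad f\|^2+\|\grad g\|^2-2\kappa\re\int_\Om\bar g\,Tf.\label{eq:Q2}
\end{align}
The antilinear map $\Theta(f,g):=(\bar g,-\bar f)$ satisfies $\Theta^2=-I$ and preserves the $L^2$ norm. By \eqref{eq:Q2} and the first identity in \eqref{eq:parts}, it also preserves $Q_\kappa$.

Let $L\subset H_0^2(\Om)$ attain the minimum for $\Lambda_k$ in \eqref{eq:minmax}, and put $U:=\{(\kappa u,Tu):u\in L\}$. Diagonalise $Q_\kappa$, with respect to the $L^2$ inner product, on the finite-dimensional $\Theta$-invariant space $U+\Theta U$. Let $W$ be the sum of the eigenspaces with nonpositive eigenvalues, and let $n:=\dim W$.

\smallskip\noindent
(i) \emph{$n\geq k$.} The space $U$ has dimension $k$, and on it, by \eqref{eq:Q1} and \eqref{eq:parts},
\[
Q_\kappa[\kappa u,Tu]=\|\Delta u\|^2-\kappa^2\|\grad u\|^2\leq0.
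\]
Thus $U\cap W^\perp=\{0\}$.

\smallskip\noindent
(ii) \emph{$n$ is even.} Since $\Theta$ preserves the form and the norm, it preserves each eigenspace, and hence $W$. The maps $\ir$ and $\Theta$ anticommute and both square to $-I$. They therefore make $W$ a vector space over the quaternions $\mathbb H$, and $n=2\dim_{\mathbb H}W$.

\smallskip\noindent
(iii) \emph{$\lambda_n\leq\kappa^2$.} For $(f,g)\in W$ we have $Q_\kappa[f,g]\leq0$. By \eqref{eq:Q1}, this implies $\|\grad g\|^2\leq\kappa^2\|g\|^2$, and by \eqref{eq:Q2}, it implies $f=0$ if $g=0$. So the second components $g$ form an $n$-dimensional trial space in \eqref{eq:minmax} with Rayleigh quotient at most $\kappa^2$.

\smallskip
As $k$ is odd, (i) and (ii) give $n\geq k+1$, and (iii) gives $\lambda_{k+1}\leq\lambda_n\leq\Lambda_k$.
\end{proof}

\subsection{The Dirac viewpoint and an intermediate spectrum}\label{subsec:dirac}

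The proof of Theorem~\ref{thm:main} is complete, and the rest of the paper only comments on it. In terms of $\psi=(f,g)$ and the Dirac operator
\[
D:=\begin{pmatrix}0&-\Tb\\ T&0\end{pmatrix},
\]
the expression \eqref{eq:Q2} is the quadratic form of $-\Delta-\kappa D$ with Dirichlet conditions. This is the Rashba spin--orbit Hamiltonian \cite{BR}, whose negative eigenvalues in planar domains have been studied in physics \cite{CCZ}. The map $\Theta$ is time reversal, and step (ii) is Kramers degeneracy. Regarding the coupling constant $\kappa$ as a spectral parameter leads to the following refinement of \eqref{eq:main}.

\begin{prop}\label{prop:between}
Let $\Om\subset\R^2$ be a bounded open set. The positive eigenvalues of the problem
\begin{equation}\label{eq:pencil}
-\Delta\psi=\kappa D\psi,\qquad \psi\in H_0^1(\Om)\times H_0^1(\Om),
\end{equation}
listed with multiplicity, form an infinite sequence $\kappa_1\leq\kappa_2\leq\cdots$ such that
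\[
\lambda_k\leq\kappa_k^2\leq\Lambda_k
\quad\text{and}\quad
\kappa_{2m-1}=\kappa_{2m},
\qquad k,m\geq1.
\]
\end{prop}

\begin{proof}
Give $H_0^1(\Om)\times H_0^1(\Om)$ the inner product $\langle\cdot,\cdot\rangle$ of the Dirichlet integral, and let $K$ be the self-adjoint operator with $\langle K\psi,\psi\rangle=2\re\int_\Om\bar g\,Tf$. It is compact, because $H_0^1(\Om)$ embeds compactly in $L^2(\Om)$. Problem \eqref{eq:pencil} reads $\psi=\kappa K\psi$, and $Q_\kappa[\psi]=\langle(I-\kappa K)\psi,\psi\rangle$ for every $\kappa>0$.

The computation in (i), which holds for any $k$, shows that $K$ has at least $k$ eigenvalues greater than or equal to $\Lambda_k^{-1/2}$. Hence $\kappa_k$ exists and $\kappa_k^2\leq\Lambda_k$. The map $\Theta$ preserves the norm and the form of $K$, so all multiplicities are even, as in (ii). Lastly, $Q_{\kappa_k}\leq0$ on the span of the first $k$ eigenfunctions of \eqref{eq:pencil}, and the argument in (iii) gives $\lambda_k\leq\kappa_k^2$.
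\end{proof}

\begin{remark}\label{rem:even}
The even indices in \eqref{eq:payne} cannot be reached by proving $\lambda_{k+1}\leq\kappa_k^2$ for all $k$. Indeed, for $k=2$ this would give $\lambda_3\leq\kappa_2^2=\kappa_1^2\leq\Lambda_1$, contrary to the example in \cite{Friedlander}.
\end{remark}

\begin{remark}\label{rem:dimension}
The geometry is used only to verify Lemma~\ref{lem:parts}. In particular, the proof covers the flat surfaces of \cite[Proposition 6]{LP}, with $T=X+\ir Y$ for a parallel orthonormal frame $X,Y$.

In $\R^d$ with $d\geq3$, no scalar first-order operator with constant coefficients satisfies \eqref{eq:parts}, see \cite[Remark 5]{LP}, but symmetries can provide a replacement. Suppose that a bounded open set $\Om\subset\R^d$ is invariant under the reflections $x_j\mapsto-x_j$, $1\leq j\leq d-2$, and let $R_j$ denote their action on functions. Imitating the Jordan--Wigner construction \cite{JW}, put
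\[
A_j:=R_1\cdots R_{j-1}\partial_j\quad(1\leq j\leq d-1),
\qquad
T:=A_1+\dots+A_{d-1}+\ir\partial_d.
\]
Each $R_j$ anticommutes with $\partial_j$ and commutes with the other derivatives and reflections. Therefore the $A_j$ are real and skew-symmetric, anticommute pairwise, commute with $\partial_d$, and satisfy $A_j^2=\partial_j^2$. It follows that $T$ is skew-symmetric and $T\Tb=\Tb T=\Delta$, where $\Tb f:=\overline{T\bar f}$. Lemma~\ref{lem:parts} and \eqref{eq:main} thus hold for such $\Om$; for example, for every bounded open set in $\R^3$ with a plane of symmetry. This $T$ could equally be used in the argument of \cite{LP}.
\end{remark}

\subsection*{Data availability statement}

No data were used.

\subsection*{AI usage disclosure}

The argument was found, and the text written, by an AI model.

\end{document}
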